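\documentclass[preprint,aps]{revtex4-1}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\KK}{\mathsf{K}}
\newcommand{\EE}{\mathsf{E}}

\begin{document}

\title{Global dynamics and exact stability borders of pinned modes in two-dimensional lossy lattices with a hot spot}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the infinite two-dimensional lossy lattice in which one site (the ``hot spot'', HS) carries linear gain and cubic nonlinearity. The modes pinned to the HS, and the equation for their stability eigenvalues, are obtained exactly. We prove that, if the ratio of the cubic loss to the Kerr coefficient exceeds a critical value, \emph{every} finite-power input converges to zero or to the unique pinned mode, which, when it exists, attracts an open dense set of inputs. The critical value is sharp, and it is also the exact limit of the cubic gain that a stable mode can tolerate. Below it, convergence of all bounded solutions and the slope criterion of stability are proved for strong loss, and for a deep self-focusing HS at any loss. The known numerical rule for self-focusing, stability with cubic loss and instability with cubic gain, fails in both directions. Cubic gain can support \emph{stable} self-focusing modes if and only if the bulk loss is smaller than $\gamma_c\approx0.9176$. With cubic loss and weak dissipation, \emph{all} stationary states may be unstable, so that generic inputs oscillate forever.
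\end{abstract}

\maketitle

\section{Introduction}

Dissipative solitons need gain to compensate their losses, but a uniform linear gain also amplifies the background on which they sit. One remedy is to confine the gain to a narrow ``hot spot'' (HS) in a lossy waveguide~\cite{Lam}. Modes pinned to HSs are known in many optical and plasmonic settings~\cite{review}, and can be stable even under unsaturated cubic gain~\cite{Borovkova}.

In a waveguide array the HS is a single pumped core. The one-dimensional (1D) lattice of this type was introduced in Ref.~\cite{1D}, and the two-dimensional (2D) one by Ding, Tang, Chow and Malomed~\cite{2D}. For one choice of the bulk loss and HS potential, $\gamma=0.5$ and $\Gamma_2=0.8$, they found the following. Self-focusing modes are unstable under cubic gain. Under cubic loss they are stable where the amplitude grows with the linear gain, which we call the \emph{slope criterion}. Self-defocusing gives bistability at weak cubic loss, and a small stability area at weak cubic gain. These findings rest on truncated lattices, computed eigenvalues and simulations of particular inputs. To our knowledge, they have not been proved, and their range of validity is unknown. Rigorous studies of attractors in discrete Ginzburg--Landau equations, such as Ref.~\cite{HK}, address uniform lattices.

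The present work treats the infinite lattice analytically. The main result, Theorem~\ref{t:global}, gives the fate of all inputs outside a sector $|E|\le E_{\rm cr}(\gamma)|B|$ in the plane of the cubic loss $E$ and Kerr coefficient $B$, and shows that the sector cannot be narrowed. Theorem~\ref{t:multi} covers the interior of the sector under explicit conditions on $\gamma$ and $\Gamma_2$. Theorems~\ref{t:gain} and~\ref{t:puls} show that both halves of the self-focusing rule of Ref.~\cite{2D} break down at other parameter values.

Several tools are borrowed. The lattice Green function is the standard means of treating nonlinear~\cite{Molina} and linear non-Hermitian~\cite{NH} impurities, as well as lasing thresholds in structured reservoirs~\cite{Longhi}. Stability determinants for point nonlinearities appear, in the conservative case, in Ref.~\cite{BKKS}. The proof of Theorem~\ref{t:global} adapts Popov's frequency method, as developed for Volterra equations~\cite{Popov}. That of Theorem~\ref{t:multi} measures the field from an instantaneous mode, an idea familiar in laser theory~\cite{Seegert}. No simulations are used.

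Section~\ref{s:model} states the model, and Sec.~\ref{s:exact} gives the exact modes. Their stability is analyzed in Sec.~\ref{s:stab}, and the evolution of arbitrary inputs in Sec.~\ref{s:global}. Section~\ref{s:con} summarizes the results and what remains open.

\section{The model}
\label{s:model}

The equation of Ref.~\cite{2D} is
\begin{align}
\dot u_{m,n}={}&\frac i2\left(u_{m-1,n}+u_{m+1,n}+u_{m,n-1}+u_{m,n+1}-4u_{m,n}\right)\notag\\
&-\gamma u_{m,n}+\left(\Gamma+c|u_{m,n}|^2\right)\delta_{m,0}\delta_{n,0}u_{m,n},
\label{model}
\end{align}
where the dot is $d/dz$, $\gamma>0$, and
\[
\Gamma=\Gamma_1+i\Gamma_2,\qquad c=iB-E\ne0 .
\]
Here $\Gamma_1$ is the linear gain, and $E>0$ ($E<0$) is the cubic loss (gain). All real values of $\Gamma_1,\Gamma_2,B,E$ are allowed. The staggering transformation reverses $\Gamma_2$ and $B$ together, so the terms self-focusing ($B>0$) and self-defocusing ($B<0$) refer to $\Gamma_2\ge0$.

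We work in $\ell^2(\mathbb Z^2)$ and remove a factor $e^{-2iz}$ from $u$. Let $H$ be one half of the adjacency operator, with spectrum $[-2,2]$, and $\delta$ the unit vector at the HS. Write $u=v\delta+w$, where $v=u_{0,0}$. Let $H_b$ be the restriction of $H$ to the lattice without the HS, and $b=H\delta$. Then $\|b\|=1$, $\|H_bb\|^2=5/4$, and
\begin{equation}
\dot v=(\Gamma-\gamma+c|v|^2)v+i\langle b,w\rangle,\qquad
\dot w=(iH_b-\gamma)w+ibv,
\label{split}
\end{equation}
the scalar product being linear in its second argument.

For $E>0$ all solutions are bounded, since
\[
\tfrac12\,d\|u\|^2/dz=-\gamma\|u\|^2+\Gamma_1|v|^2-E|v|^4 .
\]
For $E<0$, a solution is bounded or blows up at finite $z$. Indeed, put $M(z)=\max_{[0,z]}|v|$. Then $\|w\|\le\|w(0)\|+M/\gamma$, and
\[
d|v|/dz\ge|E||v|^3-|\Gamma_1-\gamma||v|-\|w(0)\|-M/\gamma .
\]
If $v$ is unbounded, it reaches a point where $|v|=M$ is so large that the right-hand side exceeds $|E||v|^3/2$. From then on $|v|$ increases, this inequality persists, and blowup follows.

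A pinned mode is a solution $Ue^{i\omega z}$ with $0\ne U\in\ell^2$. Its propagation constant in Eq.~(\ref{model}) is $k=\omega-2$. Convergence to the mode means convergence in $\ell^2$ to the circle $\{e^{i\theta}U\}$. We call the mode \emph{stable} if this circle is asymptotically stable under the nonlinear evolution, and \emph{unstable} if the linearization has an eigenvalue with $\re\lambda>0$.

Equation~(\ref{split}) is a smooth ordinary differential equation in $\ell^2$, and fixing the phase of $v$ turns a mode into an equilibrium. Two standard facts therefore apply~\cite{Henry}. First, a mode is stable if its spectrum lies in $\re\lambda<0$, apart from a simple eigenvalue $0$ due to the phase. Second, solutions that stay near an unstable mode, or near an unstable zero solution, lie on a center-stable manifold of positive codimension. As the flow maps are local diffeomorphisms, the inputs attracted to such a state form a \emph{meager} set, i.e., a countable union of nowhere dense sets.

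\section{The analysis for the infinite lattice}
\label{s:exact}

Let $\KK(\mu)$ and $\EE(\mu)$ be the complete elliptic integrals with parameter $\mu$. For $\re s>0$ we define $Z(s)$ through the Green function~\cite{Green}:
\begin{equation}
\frac1{Z(s)}=\langle\delta,(s-iH)^{-1}\delta\rangle
=\int_0^\infty e^{-sz}J_0^2(z)\,dz=\frac{\sqrt\mu}{\pi}\KK(\mu),
\qquad \mu=\frac4{s^2+4}.
\label{Z}
\end{equation}
A mode with peak intensity $\rho=|U_{0,0}|^2$ obeys $(s_0-iH)U=(\Gamma+c\rho)U_{0,0}\delta$, where $s_0=\gamma+i\omega$. Hence all modes are given by
\begin{equation}
Z(s_0)=\Gamma+c\rho,\qquad U=\sqrt\rho\,Z(s_0)(s_0-iH)^{-1}\delta,\qquad\rho>0,
\label{mode}
\end{equation}
up to a phase. They are the intersections of the curve $Z(\gamma+i\mathbb R)$ with the ray $\Gamma+c\rho$.

Eliminating $w$, with $R(s)=(s-iH_b)^{-1}$, we obtain $U=\sqrt\rho\,[\delta+iR(s_0)b]$ and
\begin{equation}
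Z(s)=s+\Sigma(s),\qquad
\Sigma(s)=\langle b,R(s)b\rangle=\int_{-2}^2\frac{\sigma(x)\,dx}{s-ix},
\label{Sigma}
\end{equation}
where $\sigma$ is an even probability density. The function $Z$ extends continuously to $\re s=0$ and vanishes at $s=0,\pm2i$. For $0<x<2$ its known boundary values~\cite{Green} give
\begin{equation}
Z(ix)=\pi\frac{Y+iX}{X^2+Y^2},\qquad
\sigma(x)=\frac{Y}{X^2+Y^2},
\label{sigma}
\end{equation}
with $X=\KK(x^2/4)$ and $Y=\KK(1-x^2/4)$. We need two bounds:
\begin{equation}
|Z'(s)-1|\le\frac1{\pi\re s},\qquad|\Sigma(s)|\le2 .
\label{bounds}
\end{equation}
Since $X,Y\ge\pi/2$, we have $\sigma\le1/(2X)\le1/\pi$. Thus $\Sigma$ maps the right half-plane into the strip $0<\re\Sigma<1$, and the first bound is the Schwarz--Pick inequality. Next, Eq.~(\ref{sigma}) gives $|Z|^2\le2$ and $\im Z\ge|Z|^2/2$, so $|\Sigma(ix)|^2\le(1-x)|Z|^2+x^2\le4$. The maximum principle outside the cut $i[-2,2]$ yields the second bound.

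Put $\beta=\inf_\omega\re Z'(\gamma+i\omega)$. When $\beta>0$, we define
\begin{equation}
E_{\rm cr}(\gamma)=\max_\omega\frac{|\im Z'(\gamma+i\omega)|}{\re Z'(\gamma+i\omega)} .
\label{Ecr}
\end{equation}
By Eq.~(\ref{bounds}), this covers all $\gamma>1/\pi$, with
\begin{equation}
\beta\ge1-\frac1{\pi\gamma},\qquad E_{\rm cr}\le\frac1{\sqrt{\pi^2\gamma^2-1}} .
\label{Ebound}
\end{equation}
For $\beta>0$, the equation $\im Z(\gamma+i\omega)=\Gamma_2+B\rho$ defines a real-analytic function $\omega(\rho)$. The modes are then the roots of
\begin{equation}
\Gamma_1=g(\rho)\equiv\re Z(\gamma+i\omega(\rho))+E\rho ,
\label{g}
\end{equation}
and the branch starts at the threshold $\Gamma_{\rm th}=g(0)>\gamma$. Its slope is
\begin{equation}
g'(\rho)=\frac{\kappa}{\re Z'},\qquad
\kappa\equiv E\re Z'-B\im Z'=-\re(\bar cZ').
\label{kappa}
\end{equation}

\section{The linear-stability analysis}
\label{s:stab}

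We substitute $u=e^{i\omega z}(U+\phi e^{\lambda z}+\bar\psi e^{\bar\lambda z})$ and put $a=c\rho$. The linearized equations are
\begin{align*}
(\lambda+s_0-iH)\phi&=\{[Z(s_0)+a]\phi_{0,0}+a\psi_{0,0}\}\delta,\\
(\lambda+\bar s_0+iH)\psi&=\{[Z(\bar s_0)+\bar a]\psi_{0,0}+\bar a\phi_{0,0}\}\delta .
\end{align*}
This is a rank-two perturbation of an operator with spectrum on $\re\lambda=-\gamma$. By the Weinstein--Aronszajn formula~\cite{Kato}, the spectrum in $\re\lambda>-\gamma$ consists of the zeros, with their multiplicities, of
\begin{gather}
D(\lambda)=pq-aq-\bar ap,\label{D}\\
p=Z(s_0+\lambda)-Z(s_0),\qquad q=Z(\bar s_0+\lambda)-Z(\bar s_0).\notag
\end{gather}
The function $D$ is real for real $\lambda$, behaves as $\lambda^2$ at infinity, and has $D(0)=0$, $D'(0)=2\rho\kappa$. Therefore \emph{every mode with $\kappa<0$ is unstable}.

There is a converse in terms of the power outside the HS, $P=\rho\|R(s_0)b\|^2$. \emph{A mode is stable if}
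\begin{equation}
\beta>0,\qquad\kappa>0,\qquad2|c|P<\gamma\beta^2 .
\label{tail}
\end{equation}
To see this, note that $\re Z'\ge\beta$ for $\re s\ge\gamma$ by the minimum principle. Hence $|p|,|q|\ge\beta|\lambda|$ for $\re\lambda\ge0$. A zero $\lambda\ne0$ in this half-plane satisfies $1=a/p+\bar a/q$, so $|\lambda|\le2|a|/\beta$. For $\lambda=i\nu$, with $y=s_0-ix$,
\[
|p+\bar q|=2\nu^2\left|\int\frac{\sigma(x)\,dx}{y(y^2+\nu^2)}\right|\le\frac{2\nu^2P}{\gamma\rho},
\]
because $|y+i\nu||y-i\nu|\ge\gamma|y|$. A zero at $i\nu\neq0$ would thus give
\[
1=\re(a/p+a/\bar q)\le2|c|P/(\gamma\beta^2)<1 .
\]
Now decrease $\rho$ to zero at fixed $s_0$ and $c$. Conditions (\ref{tail}) persist, so no zero crosses the imaginary axis. For small $\rho$, any zeros with $\re\lambda\ge0$ are close to the origin. There $D$ has just two zeros, $0$ and $-2\rho\kappa/|Z'(s_0)|^2+O(\rho^2)<0$. This proves the claim.

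\subsection{The self-focusing nonlinearity: $B=+1$}

Let $\mu_*\approx0.8261$ be the root of $\KK(\mu)=2\EE(\mu)$, and
\begin{equation}
\gamma_c=2\sqrt{1/\mu_*-1}\approx0.9176 .
\end{equation}

\begin{theorem}
\label{t:gain}
Let $B=1$. If $\gamma\ge\gamma_c$, all modes with $\Gamma_2\ge0$ and $E\le0$ are unstable. For every $0<\gamma<\gamma_c$, there are $\Gamma_1,\Gamma_2>0$ and $E<0$ that support a stable mode.
\end{theorem}

\emph{Proof.} For $s>0$ and $\epsilon=\EE(\mu)/\KK(\mu)$, differentiation of Eq.~(\ref{Z}) gives
\begin{equation}
sZ'/Z=\epsilon,\qquad s^2Z''/Z=(2\epsilon-1)(\epsilon-1+\mu).
\label{Zpp}
\end{equation}
The last factor is positive, and $\epsilon$ increases with $s$. Thus $Z''(\gamma)$ has the sign of $\gamma-\gamma_c$.

Let $\gamma<\gamma_c$. The Laplace integral in Eq.~(\ref{Z}) shows that $|Z(s)|>Z(\gamma)$ for $\re s\ge\gamma$, $s\ne\gamma$. Hence, at $\omega=\rho=0$, the only zero of $D$ in $\re\lambda\ge0$ is a double one at the origin. By Rouch\'e's theorem, for small $\omega$ and $\rho$ it suffices to follow these two zeros. One stays at $0$, and the other is real with the sign of $-\kappa$. Choose a small $\omega>0$, so that $\im Z(s_0)>0$ and $\im Z'(s_0)\approx\omega Z''(\gamma)<0$. Then choose $E<0$ so close to zero that $\kappa>0$. For small $\rho$, the value $\Gamma=Z(s_0)-c\rho$ has $\Gamma_1,\Gamma_2>0$, and the mode is stable.

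Let $\gamma\ge\gamma_c$. Every mode has $\im Z(s_0)>0$, hence $\omega>0$, as $\beta>0$. It is enough to prove that
\begin{equation}
\im Z'(\gamma+i\omega)>0\qquad(\gamma\ge\gamma_c,\ \omega>0),
\label{pos}
\end{equation}
for then $\kappa<0$.

We first locate the maximum of $\sigma$. With $t=x^2/4$, Eq.~(\ref{sigma}) shows that $\sigma'(x)$ has the sign of $\Theta(t)-2$, where
\[
\Theta(t)=\frac{\KK_\mu(1-t)}{\KK_\mu(t)}\left(\frac YX-\frac XY\right),\qquad\KK_\mu=\frac{d\KK}{d\mu}.
\]
Both $\KK$ and $\KK_\mu$ are positive and increasing. So $\Theta$ decreases from $\infty$ to $0$ on $(0,1/2)$, and is negative on $(1/2,1)$. Inserting $1-\frac13\sin^2\varphi\le2(1-\frac23\sin^2\varphi)$ in the integrals for $\KK$ and $\KK_\mu$, we find $\Theta(1/3)<2^{3/2}(2^{1/2}-2^{-1/2})=2$. Thus $\sigma$ increases on $(0,x_*)$ and decreases on $(x_*,2)$, with $x_*^2<4/3$.

Integration by parts in Eq.~(\ref{Sigma}) gives $Z'(s)=1+\int_0^22x\sigma'(x)(s^2+x^2)^{-1}dx$. With $y=1/(\gamma^2+x^2)$, it follows that
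\[
\im Z'(\gamma+i\omega)=-4\gamma\omega\int_0^2\frac{x\sigma'y^2}{\chi(y)}\,dx,\qquad
Z''(\gamma)=-4\gamma\int_0^2x\sigma'y^2\,dx,
\]
where $\chi(y)=1-2\omega^2y+\omega^2(\omega^2+4\gamma^2)y^2>0$. Let $y_*$ correspond to $x_*$. Then
\[
\chi(y)-\chi(y_*)=\omega^2(y-y_*)\left[(\omega^2+4\gamma^2)(y+y_*)-2\right].
\]
Since $\gamma^2>3/4$, we have $4\gamma^2(y+y_*)>4(3/19+9/25)>2$, so the bracket is positive. Therefore $1/\chi(y)-1/\chi(y_*)$ has the sign of $x-x_*$, which is that of $-\sigma'$. We conclude that $\im Z'>\omega Z''(\gamma)/\chi(y_*)\ge0$. $\square$

The loss $\gamma=0.5$ used in Ref.~\cite{2D} lies below $\gamma_c$. The instability reported there for all $E\le0$ thus depends on the choice of $\Gamma_2$.

We turn to the cubic loss. For $\omega>2$, write $Z(i\omega)=iF(\omega)$, where $F=\pi\omega/[2\KK(4/\omega^2)]$. By Eq.~(\ref{Sigma}), $F'>1$ and $F''<0$. Define
\begin{equation}
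\Gamma_*=\sup_{\omega>2}\left(F+\frac{F'^2}{F''}\right)
=\sup_{0<\mu<1}\frac\pi{\sqrt\mu\,\KK}\left[1-\frac{\EE^2}{(2\EE-(1-\mu)\KK)(\KK-\EE)}\right].
\end{equation}
The tabulated values $\KK(0.9)=2.5781$ and $\EE(0.9)=1.1048$ give $\Gamma_*>0.73$.

\begin{theorem}
\label{t:puls}
Let $B=1$ and $0<\Gamma_2<\Gamma_*$. There is an open set of positive $(\gamma,E,\Gamma_1)$, accumulating at zero, with the following properties. Exactly one pinned mode exists, and its amplitude grows with $\Gamma_1$. Both this mode and the zero solution are unstable. All solutions are bounded, and for all inputs outside a meager set, $|u_{0,0}(z)|$ has no limit as $z\to\infty$.
\end{theorem}

\emph{Proof.} Fix $\omega_0>2$ such that $\rho_0=F(\omega_0)-\Gamma_2$ exceeds $F'^2/|F''|$ at $\omega_0$. At $\gamma=E=0$, $\rho=\rho_0$ and real $\lambda$,
\[
D=|p|^2-2\rho_0\im p=(F'^2+\rho_0F'')\lambda^2+O(\lambda^3).
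\]
Hence $D(\lambda_1)<0$ for some $\lambda_1>0$. This is the Vakhitov--Kolokolov instability~\cite{VK} of the conservative lattice.

Now take a small $\gamma>0$ and set
\[
E=\sqrt\gamma,\quad s_0=\gamma+i\omega_0,\quad\rho=\im Z(s_0)-\Gamma_2,\quad\Gamma_1=\re Z(s_0)+E\rho .
\]
Then Eq.~(\ref{mode}) holds, with $\Gamma_1=\rho_0\sqrt\gamma+O(\gamma)$. The inequality $D(\lambda_1)<0$ persists, so the mode is unstable.

Define $\omega_l>2$ by $F(\omega_l)=\Gamma_2$. The eigenvalues of the zero solution are $s-\gamma$, where $Z(s)=\Gamma$. One root is $s=i\omega_l+\Gamma_1/F'(\omega_l)+O(\Gamma_1^2)$. Its real part is of order $\sqrt\gamma\gg\gamma$, so the zero solution is unstable too.

For uniqueness, fix $\omega_1\in(2,\omega_l)$. Uniformly in $\omega\ge\omega_1$, we have $Z'=F'+O(\gamma)$, whence $\re Z'>0$ and $\kappa>0$. The slope is therefore positive. Moreover, all modes satisfy $\re Z+E\im Z=\Gamma_1+E\Gamma_2$, and the left-hand side has $\omega$-derivative $\kappa$. So only one mode has $\omega\ge\omega_1$.

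A solution of $Z=\Gamma+c\rho$ with $\rho\ge0$ and $\omega<\omega_1$ would have $0<\re Z\le\Gamma_1$ and $\im Z\ge\Gamma_2$, hence $\omega\ge-2$ by Eq.~(\ref{bounds}). If such solutions existed as $\gamma\to0$, some $\omega\in[-2,\omega_1]$ would satisfy $\re Z(i\omega)=0$ and $\im Z(i\omega)\ge\Gamma_2$. This contradicts Eq.~(\ref{sigma}) and $F(\omega_1)<\Gamma_2$. The unique intersection is transversal and all intersections have $\rho\le\Gamma_1/E$, so these conclusions survive small changes of the parameters.

Finally, suppose $|v|^2\to\rho_\infty$. If $\rho_\infty=0$, then $u\to0$. Otherwise, consider any locally uniform limit of shifts $v(z+z_j)$, $z_j\to\infty$. It is a bounded solution, on the whole line, of the linear convolution equation obtained from Eq.~(\ref{split}) by eliminating $w$ and setting $|v|^2=\rho_\infty$. Its Fourier transform is supported where $Z(\gamma+i\omega)=\Gamma+c\rho_\infty$. By uniqueness, $\rho_\infty=\rho$ and the limit is $\sqrt\rho\,e^{i(\omega_0z+\theta)}$. The second equation in (\ref{split}) then shows that $u$ converges to the mode. Either outcome requires an input from a meager set. $\square$

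\subsection{The self-defocusing nonlinearity: $B=-1$}

Let $\beta>0$, and suppose that $\im Z'>0$ at the threshold point $\gamma+i\omega(0)$. By Eq.~(\ref{pos}), this holds for all $\Gamma_2>0$ if $\gamma\ge\gamma_c$. Conditions (\ref{tail}) show that small-amplitude modes are stable whenever $E>-\im Z'/\re Z'$ at that point. This range includes a cubic gain.

Bistability follows as well. Fix $\Gamma_1$ slightly above $\Gamma_{\rm th}$ and let $E\to+0$. The stable small-amplitude mode persists. At large $\rho$ we have $g=\gamma+E\rho+O(\rho^{-2})$, so there is another mode with $\rho\approx(\Gamma_1-\gamma)/E$. It has $\kappa=E+O(E^3)$ and $P=O(E)$, and is also stable by Eq.~(\ref{tail}).

\section{The evolution of arbitrary inputs}
\label{s:global}

For any smooth real function $\omega(z)$, put $s=\gamma+i\omega$ and
\[
W=w-iR(s)b\,v,\qquad\xi=\dot v-i\omega v,\qquad\eta=i\langle b,W\rangle .
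\]
Here $W$ is the deviation of the tail from that of a mode with frequency $\omega$. Equations~(\ref{split}) become
\begin{align}
\xi&=\left[\Gamma+c|v|^2-Z(s)\right]v+\eta,\label{xi}\\
\dot W&=(iH_b-\gamma)W-iR(s)b\,\xi-R(s)^2b\,\dot\omega v,\label{W}
\end{align}
and $d|v|^2/dz=2\re(\bar v\xi)$. The contribution $\eta_0$ of $W(0)$ to $\eta$ obeys $|\eta_0|\le\|W(0)\|e^{-\gamma z}$. Below, $\|\cdot\|_L$ is the norm in $L^2(0,L)$.

We shall take $\omega$ constant or a smooth function of $|v|^2$. In both cases, if $u$ is bounded and $\xi\in L^2(0,\infty)$, then
\begin{equation}
\|W\|\to0,\qquad\left[\Gamma+c|v|^2-Z(s)\right]v\to0 .
\label{limit}
\end{equation}
Indeed, $\dot\xi$ is bounded, so $\xi\to0$. The forcing in Eq.~(\ref{W}) is $O(|\xi|)$, so $W\to0$, and Eq.~(\ref{xi}) gives the rest.

\subsection{Strong cubic loss or gain, and the case of $B=0$}

\begin{theorem}
\label{t:global}
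Let $\beta>0$, which holds for all $\gamma>1/\pi$.

(a) Let $E>E_{\rm cr}|B|$. If $\Gamma_1\le\Gamma_{\rm th}$, all solutions decay to zero. If $\Gamma_1>\Gamma_{\rm th}$, there is exactly one pinned mode, and it is stable. Every solution converges to it or to zero, and its basin of attraction is open and dense in $\ell^2$.

(b) Let $E<-E_{\rm cr}|B|$. There is exactly one mode if $\Gamma_1<\Gamma_{\rm th}$, and none otherwise. The mode is unstable. Every solution decays to zero, blows up at finite $z$, or converges to the mode, the last case occurring for a meager set of inputs.

(c) Let $|E|<E_{\rm cr}|B|$. Then stable and unstable modes both occur, for suitable $\Gamma$ with $\Gamma_1>0$. If $E>0$, at least three modes coexist for suitable $\Gamma$.
\end{theorem}

\emph{Proof.} In cases (a) and (b), $\kappa=-\re(\bar cZ')$ has the sign of $E$ on the line $\re s=\gamma$, and $|\kappa|\ge\kappa_0>0$ there, since $Z'\to1$ at infinity. By the maximum principle, the same holds for $\re s\ge\gamma$.

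The function $\im\{\bar c[Z(\gamma+i\omega)-\Gamma]\}$ has $\omega$-derivative $-\kappa$, so it has exactly one zero $\omega_0$. Thus $Z(s_0)=\Gamma+cr$ for a real $r$, and a mode exists if and only if $r>0$. By Eq.~(\ref{kappa}), $r$ has the sign of $E(\Gamma_1-\Gamma_{\rm th})$.

Take $\omega\equiv\omega_0$ in Eqs.~(\ref{xi}) and (\ref{W}). Then $\eta=\eta_0+T\xi$, where $T$ is a causal convolution with Fourier symbol $\langle b,R(\gamma+i\nu)R(s_0)b\rangle$, and
\begin{equation}
(1-T)\xi=c(|v|^2-r)v+\eta_0 .
\label{volterra}
\end{equation}
By the resolvent identity, the symbol of $1-T$ is
\[
\frac{Z(\gamma+i\nu)-Z(\gamma+i\omega_0)}{i(\nu-\omega_0)},
\]
which is an average of $Z'$ along the line $\re s=\gamma$. Multiply Eq.~(\ref{volterra}) by $\bar c\bar\xi$, integrate over $(0,L)$ and take the real part. The cubic term is a total derivative. Parseval's identity, applied to $\xi$ cut off outside $(0,L)$, yields
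\begin{equation}
\kappa_0\|\xi\|_L^2\le\frac{|c|^2}4\Bigl|\left[(|v|^2-r)^2\right]_0^L\Bigr|+|c|\,\|\eta_0\|_L\|\xi\|_L .
\end{equation}
For a bounded solution this gives $\xi\in L^2(0,\infty)$. By Eq.~(\ref{limit}), $W\to0$ and $|v|^2$ tends to $0$ or to $r$. So $u$ converges to zero or to the mode. With the boundedness results of Sec.~\ref{s:model}, this gives the stated alternatives. In case (b) the mode is unstable because $\kappa<0$.

In case (a), suppose that $D(\lambda)=0$ with $\re\lambda\ge0$, $\lambda\ne0$. Write $p=\lambda\zeta_+$ and $q=\lambda\bar\zeta_-$, where $\zeta_\pm$ are the averages of $Z'$ over the segments from $s_0$ to $s_0+\lambda$ and $s_0+\bar\lambda$. Then $\lambda=a/\zeta_++\overline{a/\zeta_-}$. Both terms have negative real parts, which is a contradiction. Since also $D'(0)>0$, the mode is stable, and its basin is open.

To examine the zero solution at $r>0$, solve $ds/dt=-c/Z'(s)$ with $s(0)=s_0$. The speed is bounded and $\re s$ increases, so $Z(s(r))=Z(s_0)-cr=\Gamma$ with $\re s(r)>\gamma$. The zero solution is thus unstable and attracts a meager set. By Baire's theorem, the basin of the mode is dense.

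In case (c), $\kappa$ takes both signs on $\re s=\gamma$, because $\im Z'$ is odd in $\omega$ and $\re Z'$ is even. Choose $s_0$ with either sign, a small $\rho$, and $\Gamma=Z(s_0)-c\rho$. The mode is unstable if $\kappa<0$, and stable by Eq.~(\ref{tail}) if $\kappa>0$. For $E>0$, the function $\im[\bar cZ(\gamma+i\omega)]$ runs from $+\infty$ to $-\infty$ and is not monotone. Some line of direction $c$ therefore meets the curve three times. Placing $\Gamma$ far enough back along this line gives three modes. $\square$

In particular, for $B=0$ and $\beta>0$, case (a) holds with any cubic loss and case (b) with any cubic gain. At $\gamma=0.5$, Eq.~(\ref{Ebound}) gives $E_{\rm cr}<0.83$. Hence the modes with $B=E=1$, found to be linearly stable in Ref.~\cite{2D}, attract an open dense set of inputs. The value $0.58$, at which the unstable branch for $B=-1$ was seen to disappear there, is a numerical estimate of the maximum in Eq.~(\ref{Ecr}).

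The same proof applies to the 1D chain of Ref.~\cite{1D}. There $Z=\sqrt{s^2+1}$, and $\beta>0$ for all $\gamma>0$. For $\omega>0$,
\[
\cot(2\arg Z')=\frac{\omega^4+(2\gamma^2-1)\omega^2+\gamma^2+\gamma^4}{2\gamma\omega}
\]
is smallest at $\omega^2=(1+\gamma^2)/3$, which gives
\begin{equation}
E_{\rm cr}^{\rm 1D}=\frac{(1+4\gamma^2)^{3/2}+(1-8\gamma^2)\sqrt{1+\gamma^2}}{3\sqrt3\,\gamma}.
\end{equation}
At $\gamma=0.5$ this equals $0.658$, in agreement with the value $0.66$ found numerically in Ref.~\cite{1D}. Above it, Theorem~\ref{t:global} proves, for an open dense set of inputs, the global attraction inferred from simulations in that work.

\subsection{The multistable regime}

Theorem~\ref{t:puls} shows that convergence can fail at small $E$. It is restored by strong loss or a deep potential.

\begin{theorem}
\label{t:multi}
Assume one of the following:

(i) $\gamma\ge2$, and either $B\Gamma_2\ge0$ or $|\Gamma_2|\le0.4\gamma(\gamma^2-4)$;

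(ii) $B\ge0$, $\Gamma_2\ge6$, and $\gamma>0$ is arbitrary.

Then, for all $\Gamma_1$ and $E$, every bounded solution converges to zero or to a pinned mode. Modes with $g'(\rho)>0$ are stable, and those with $g'(\rho)<0$ are unstable.
\end{theorem}

\emph{Proof.} In case (ii) we may assume $\gamma<2$. By Eq.~(\ref{bounds}), $\im Z\ge6$ requires $\omega\ge4$. There Eq.~(\ref{Sigma}) gives $\im Z<\omega$ and $\re Z'\ge1$. Thus $\omega(\rho)$ and $g(\rho)$ are well defined in both cases, and $g'$ has the sign of $\kappa$. This settles the case $g'<0$.

Now let $\rho=|v(z)|^2$ and $\omega=\omega(\rho)$. Equation~(\ref{xi}) reads $\xi=[\Gamma_1-g(\rho)]v+\eta$. Multiplying by $\bar\xi$ and taking the real part, we get
\begin{equation}
\frac{d\Phi(\rho)}{dz}+|\xi|^2=\re(\bar\xi\eta),\qquad
\Phi(\rho)=\frac12\int_0^\rho[g(\rho')-\Gamma_1]\,d\rho' .
\label{Phi}
\end{equation}
Also, $|\dot\omega v|\le2|B|\rho|\xi|/\re Z'$. We show below that
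\begin{equation}
\|\eta-\eta_0\|_L\le\vartheta\|\xi\|_L,\qquad\vartheta<1 ,
\label{smallgain}
\end{equation}
with $\vartheta$ independent of $L$ and of the solution. Integration of Eq.~(\ref{Phi}) then gives
\begin{equation}
\Phi(\rho(L))+\tfrac12(1-\vartheta)\|\xi\|_L^2\le\Phi(\rho(0))+C\|W(0)\|^2 ,
\label{lyap}
\end{equation}
where $C$ depends only on $\gamma$ and $\vartheta$. For a bounded solution, $\xi\in L^2(0,\infty)$, so $W\to0$ and $[\Gamma_1-g(\rho)]v\to0$. As $g$ is analytic and nonconstant, the roots of $g=\Gamma_1$ are isolated, and convergence follows.

If $g'>0$ at a mode, $\Phi$ has a strict local minimum there. For inputs close to the mode, Eq.~(\ref{lyap}) keeps $\rho$ near this minimum and keeps $\|\xi\|_L$ small. By Eq.~(\ref{W}), $W$ stays small too. Together with convergence, this proves stability.

It remains to verify Eq.~(\ref{smallgain}). In case (i), put $G=0$ if $B\Gamma_2\ge0$, and $G=|\Gamma_2|$ otherwise. Since $|\im\Sigma|\le1/(2\gamma)$, we have $|B|\rho\le|\omega|+1/(2\gamma)+G$. Further, $\|R\|\le1/\gamma$ and
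\[
|\omega|\,\|R^2b\|\le\|(\omega-H_b)R^2\|+\|R^2H_bb\|\le\frac1{2\gamma}+\frac{\sqrt5}{2\gamma^2}.
\]
Young's convolution inequality for Eq.~(\ref{W}), with $\beta\ge1-1/(2\pi)$, gives
\[
\vartheta\le\frac1{\gamma^2}+\frac{\gamma+\sqrt5+\gamma^{-1}+2G}{\beta\gamma^3}
\le\frac{3.82}{\gamma^2}+\frac{2.38\,G}{\gamma^3}<1 .
\]

In case (ii), $\omega\ge\Gamma_2$ and $B\rho\le\omega-\Gamma_2$. Expanding $R$ and $R^2$ in powers of $1/s$, we write the forcing in Eq.~(\ref{W}) as $\sum_{j\ge0}f_j(z)(iH_b)^jb$, where
\[
|f_j|\le\left[\frac1{\omega^{j+1}}+\frac{2(j+1)(\omega-\Gamma_2)}{\omega^{j+2}}\right]|\xi|
\le\frac{1+2/e}{\Gamma_2^{\,j+1}}\,|\xi| .
\]
The last step maximizes each term over $\omega\ge\Gamma_2$. The contribution of $f_j$ to $\eta$ is a causal convolution. Up to a phase, its symbol is $M_j(\gamma+i\nu)$, with $M_j(s)=\int x^j\sigma(x)(s-ix)^{-1}dx$. On the cut $s=iy$, $|y|\le2$,
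\[
M_j=y^j\Sigma+i\int\frac{x^j-y^j}{x-y}\,\sigma(x)\,dx .
\]
By Eq.~(\ref{bounds}) and the maximum principle, $|M_j|\le2^{j+1}+j2^{j-1}$ everywhere. Parseval's identity and summation over $j$ yield
\[
\vartheta\le\left(1+\frac2e\right)\left[\frac2{\Gamma_2-2}+\frac1{(\Gamma_2-2)^2}\right]<0.98 .\qquad\square
\]

\section{Conclusions}
\label{s:con}

The pinned modes of the 2D lossy lattice and their spectra are governed by one function, $Z(s)$. For $\gamma>1/\pi$, the largest inclination of the curve $Z(\gamma+i\mathbb R)$ defines a sharp border $E_{\rm cr}$. Beyond it, cubic loss makes every input settle down, while cubic gain leaves only decay, blowup, or exceptional convergence to an unstable mode. For self-focusing, convergence of bounded solutions and the slope criterion hold at all $E$ outside the bounded region $\gamma<2$, $\Gamma_2<6$. Inside that region two new effects occur: stable modes with unsaturated cubic gain, which exist precisely when $\gamma<\gamma_c$, and persistent oscillations with cubic loss.

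The constants $2$ and $6$ are not claimed to be optimal. In particular, for $\gamma=0.5$, $\Gamma_2=0.8$ and $|E|<E_{\rm cr}|B|$, we have proved the stability of positive-slope modes only under conditions (\ref{tail}). At intermediate amplitudes it still rests on the computations of Ref.~\cite{2D}, although it is now reduced to locating the zeros of the explicit function (\ref{D}). It also remains to decide whether the oscillations of Theorem~\ref{t:puls} are periodic.

\end{document}
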